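\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\edge}{\mathrel{\text{---}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
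\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]
{\renewcommand\theinnercustomcor{#1}\innercustomcor}{\endinnercustomcor}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[]{T-duality and natural tensors\\ on Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that generalized Riemannian geometry has no analogue of the Weyl curvature, at any order in derivatives. Consider a tensor built polynomially from a generalized metric and a density on an exact Courant algebroid, uniformly in the dimension. If it involves derivatives and is compatible with T-duality, then it is obtained by applying linear differential operators to the generalized Ricci tensor and scalar curvature. In particular, it vanishes on every solution of the string equations of motion. This applies to all expressions in the Riemann tensor of a Levi-Civita Courant algebroid connection that do not depend on the connection, and to all polynomial tensors compatible with Courant algebroid actions. We deduce that a higher-derivative action that is invariant under the Buscher rules cannot correct any solution. Along the way, we show that compatibility with T-duality along a single circle forces the $\mathrm{O}(n,n)$-covariant form used in double field theory.
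\end{abstract}

\maketitle

\section{Introduction}

A generalized metric and a density on an exact Courant algebroid encode a metric $g$, a closed $3$-form $H$ and a dilaton $\varphi$. They have a generalized Ricci tensor $\Ric$ and a generalized scalar curvature $S$, whose vanishing gives the string equations of motion at leading order. Both are preserved by T-duality and, more generally, by pull-backs along Courant algebroid actions \cite{Bus,GF,SV}. The Courant algebroid lifts of Mou\v{c}ka and Rubio \cite{MR}, when they are Courant algebroids, are pull-backs of this kind. These authors propose to study how the lifts interact with generalized metrics, connections and Poisson-Lie T-duality. This leads to a basic question about the whole theory: which local invariants, apart from $\Ric$ and $S$, survive such operations?

The question is as old as the subject. Levi-Civita connections on a Courant algebroid are not unique, and their Riemann tensor depends on the choice \cite{Sie,JLP,CSW,HZ,JV}. One may still hope that the choice drops out of some polynomial in this tensor and its derivatives. Such invariants would be the natural candidates for the higher-derivative corrections of string theory, and they have been looked for order by order. Hohm and Zwiebach \cite{HZ} showed that no scalar of double field theory reduces to $|\Rm|^2$. Hronek and Wulff \cite{HW} found an obstruction for the quartic correction with eight derivatives, which was later studied by dimensional reduction in \cite{HKW}. These works concern particular orders, and we are not aware of an earlier result covering all of them. Here we answer the question for tensors of every type and order.

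Our first aim is to state the problem independently of any formalism. A \textit{natural tensor of order $N$} is a tensor that depends polynomially on the fields, contains $N$ derivatives, and is defined uniformly in the dimension (Definition \ref{def: natural}). Every contraction of covariant derivatives of $\Rm$, $H$ and $\dif\varphi$ is an example. We call a natural tensor \textit{T-covariant} if it commutes with the Buscher rules along one direction of symmetry (Definition \ref{def: covariant}). This condition only concerns fields with a symmetry, but it constrains the tensor on all fields.

\begin{customthm}{\ref{thm: doubled}}
In every sufficiently large dimension, a T-covariant tensor is given by a doubled formula, that is, by $\mathrm{O}(n,n)$-invariant contractions of derivatives of the generalized metric and the density.
\end{customthm}

Our second and main aim is the following.

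\begin{customthm}{\ref{thm: main}}
Every T-covariant tensor of order $N\geq1$ has the form
\begin{equation*}
T=\sum_{j=0}^{N-2}\big(A_j\cdot\nabla^j\Ric+B_j\cdot\nabla^jS\big),
\end{equation*}
where the coefficients are polynomial in $\Rm$, $H$, $\dif\varphi$ and their covariant derivatives. In particular, $T$ vanishes whenever $\Ric=0$ and $S=0$.
\end{customthm}

\noindent Thus no such tensor distinguishes the Schwarzschild metric, or a Calabi-Yau metric, from a flat one. If only $\Ric$ vanishes, the constant $S$ is the sole invariant (Corollary \ref{cor: ricci-flat}).

Our third aim is to apply this to connections and to effective actions.

\begin{customcor}{\ref{cor: riemann}}
Consider a contraction of positive order of the Riemann tensor of a Levi-Civita Courant algebroid connection and its covariant derivatives, or a linear combination of such contractions. If it is independent of the connection in all dimensions, it vanishes whenever $\Ric=0$ and $S=0$.
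\end{customcor}

\begin{customcor}{\ref{cor: action}}
If the integral of a natural scalar of positive order is invariant under T-duality, then every solution of $\Ric=0$, $S=0$ satisfies its Euler-Lagrange equations.
\end{customcor}

\noindent Hence a polynomial, dimension-independent correction of the string action can change a solution only if the Buscher rules are corrected too. At first order in $\alpha'$, such corrected rules are known \cite{KM,MN}.

The proof of Theorem \ref{thm: main} has three steps. Theorem \ref{thm: doubled} lets us evaluate $T$ on complex generalized metrics that do not come from a metric $g$. The flat ones among them have an infinite-dimensional algebra of symmetries, which constrains the values of $T$ on superpositions of plane waves (Section \ref{sec: waves}). A combinatorial argument shows that these constraints, together with gauge invariance, have no non-zero solution (Section \ref{sec: graphs}). Finally, superpositions of plane waves detect all jets of solutions (Section \ref{sec: main}).

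Several tools are borrowed. The separation of left and right indices goes back to \cite{Sen,Sie}, and a related use of duality without reduction appears in \cite{BMN}. Superpositions of waves with nilpotent amplitudes are the perturbiners of \cite{RS}, used in double field theory in \cite{CKL}. Non-Riemannian generalized metrics and their symmetries were studied in \cite{MP,BOP}. The description of natural operators by graphs follows the spirit of \cite{Mar}.

We work throughout with exact Courant algebroids and the uncorrected Buscher rules. It would be interesting to include non-abelian gauge fields and Ramond-Ramond fields, and to classify the possible corrections of the rules themselves.

\bigskip

\textbf{Notation and conventions:} Manifolds are smooth, of dimension $n\geq2$. The bundle $\TT M=TM\oplus T^*M$ carries the Dorfman bracket and the pairing $\la X+\alpha,Y+\beta\ra=\alpha(Y)+\beta(X)$. For a section $\xi$, we denote by $\Lie_\xi$ the extension of $[\xi,\,\cdot\,]$ to tensors and densities. The symbols $\nabla$ and $\Rm$ stand for the ordinary Levi-Civita connection of $g$ and its curvature.

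\section{Natural tensors and T-duality}\label{sec: natural}

\subsection{Backgrounds}
A \textbf{generalized metric} on an exact Courant algebroid $\E$ is an orthogonal splitting $\E=V_+\oplus V_-$ such that the anchor $\rho$ maps each summand isomorphically onto $TM$. We identify it with the involution $\G$ that equals $\pm1$ on $V_\pm$. A \textbf{background} is a triple $(\E,\G,\mu)$, where $\mu$ is a positive density. Locally there is a \textbf{chart} $\E\cong\TT U$, with $U\subseteq\R^n$, in which
\begin{align*}
V_\pm&=\{X+\iota_X(B\pm g)\}, & \mu&=\e^{-2\varphi}\mathrm{vol}_g=\e^{-2\chi}|\dif x|.
\end{align*}
Here $g$ is a metric of any signature, $B$ is a $2$-form, and $H=\dif B$ is globally defined. The background is \textbf{Riemannian} if $g$ is positive definite.

The generalized scalar curvature is
\begin{equation*}
S=\mathrm{Scal}_g-\tfrac1{12}H_{ijk}H^{ijk}+4\Delta\varphi-4|\dif\varphi|^2 .
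\end{equation*}
Up to non-zero constant factors, the Euler-Lagrange expressions of $\int S\mu$ with respect to $\G$ and $\mu$ are the generalized Ricci tensor $\Ric\in\Gamma(V_+\otimes V_-)$ and $S$ itself \cite{HHZ,CSW}. Under $V_\pm\cong TM$, the symmetric part of $\Ric$ is $\Ric_g-\frac14H^2+2\nabla^2\varphi$, and its skew part is a non-zero multiple of $\e^{2\varphi}\dif^*(\e^{-2\varphi}H)$. The invariance of $\int S\mu$ under automorphisms gives the \textit{contracted Bianchi identity}. It implies that $S$ is locally constant if $\Ric=0$. A background is a \textbf{vacuum} if $\Ric=0$ and $S=0$.

\subsection{T-covariant tensors}

\begin{definition}\label{def: natural}
A \textbf{natural tensor} of type $(r,\bar r)$ and order $N$ assigns to every background a section $T$ of $V_+^{\otimes r}\otimes V_-^{\otimes\bar r}$ in such a way that:
\begin{enumerate}[(N1),leftmargin=2cm]
\item $T$ commutes with isomorphisms and with restriction to open sets.\label{n1}
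\item In a chart, the components of $T$ are polynomials, depending only on $n$, in $g_{ij}$, $g^{ij}$, $B_{ij}$ and the derivatives of positive order of $g$, $B$, $\varphi$. Each monomial contains $N$ derivatives.\label{n2}
\item On the product of a background with the Euclidean line, the component of $T$ along the first factor is the tensor $T$ of that background.\label{n3}
\end{enumerate}
\end{definition}

Let $W\coloneqq\R^n\oplus\R^{n*}$ be the fibre of $\TT U$, and let $\tau\in\mathrm{O}(W)$ exchange $\partial_{x^n}$ and $\dif x^n$, fixing the other basis vectors. On sections independent of $x^n$, the map $\tau$ preserves the bracket \cite{CG}. If $(\G,\chi)$ is a Riemannian background independent of $x^n$, its \textbf{T-dual} is $(\tau\G\tau,\chi)$. In terms of $(g,B,\varphi)$, these are the Buscher rules.

\begin{definition}\label{def: covariant}
A natural tensor is \textbf{T-covariant} if
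\begin{enumerate}[(N1),leftmargin=2cm]
\setcounter{enumi}{3}
\item $T(\tau\G\tau,\chi)=\tau\, T(\G,\chi)$ for all Riemannian backgrounds independent of $x^n$.\label{n4}
\end{enumerate}
\end{definition}

The tensors $\Ric$ and $S$ are T-covariant \cite{Bus,HHZ,GF}, and so are their tensor products and the contractions of these by the pairing.

\begin{example}\label{ex: actions}
Suppose that a natural tensor extends to all Courant algebroids with a generalized metric and a divergence operator, as in \cite{SV}. Suppose also that it commutes with pull-backs along Courant algebroid actions with coisotropic stabilizers \cite{LM}, a class that contains Poisson-Lie T-duality and the Courant lifts of \cite{MR}. Then it is T-covariant. Indeed, a background on $U'\times\R$ independent of $x^n$ and its T-dual are pull-backs of the same data on $\TT U'\oplus\R^{1,1}$. The two actions send one or the other null basis vector of $\R^{1,1}$ to $\partial_{x^n}$.
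\end{example}

\subsection{Doubled formulas}
For a function $f$ on $U$, put $\partial f\coloneqq\rho^*\dif f$, which takes values in $W$. A \textbf{doubled formula} is a linear combination of contractions, by means of the pairing, of tensor products of
\begin{equation*}
\la\,\,,\,\ra,\qquad\partial^j\G\quad(j\geq0),\qquad\partial^j\chi\quad(j\geq1).
\end{equation*}
A natural tensor given by doubled formulas clearly satisfies \ref{n4}. To prove the converse, we introduce coordinates on the space of generalized metrics.

Fix a constant $\G_0$ with eigenspaces $L$ and $R$ for the eigenvalues $+1$ and $-1$. A dot will denote the pairing on $L$ and minus the pairing on $R$, and vectors of $R$ will carry a bar. For $\G$ close to $\G_0$, the space $V_+$ is the graph of a unique $h\in\mathrm{Hom}(L,R)\cong L\otimes R$. We write $\Phi\coloneqq(h,\chi)$. For a covector $\kappa=k+\bar k\in L\oplus R$, we write $\e^\kappa$ for the function $x\mapsto\e^{\kappa(x)}$, so that $\partial\e^\kappa=\kappa\,\e^\kappa$.

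\begin{theorem}\label{thm: doubled}
A T-covariant tensor of type $(r,\bar r)$ and order $N$ is given by a doubled formula in every dimension $n\geq3N+r+\bar r$.
\end{theorem}

\begin{proof}
Let $\G_0$ correspond to the Euclidean metric and $B=0$. Identify $L$ and $R$ isometrically with $\R^n$ so that $k=\bar k$ for every covector. Then $\tau$ is the identity on $L$ and the reflection in the last coordinate on $R$.

The term of degree $m$ in the Taylor expansion of $T$ at $\Phi=0$ is an $m$-linear differential operator $T_m$ with constant coefficients. Let $m\leq N$. Evaluate $T_m$ on fields of the form $(\eps_j\otimes\bar\eps_j,0)\e^{\kappa_j}$ or $(0,1)\e^{\kappa_j}$, and pair the value at the origin with $r$ vectors of $L$ and $\bar r$ vectors of $R$. The result $p$ is a polynomial in three families of vectors of $\R^n$: the momenta $k_j$, the remaining vectors of $L$, which we call left, and the remaining vectors of $R$, which we call right. There are at most $n$ vectors in total. By \ref{n1}, $p$ is $\mathrm{O}(n)$-invariant. It is therefore a unique polynomial in their scalar products \cite{Wey}.

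The fields are invariant under translations orthogonal to the momenta. By \ref{n1} and \ref{n4}, $p$ is unchanged if a reflection fixing the momenta is applied to the right vectors alone. The same then holds for every orthogonal map fixing the momenta.

Take all the vectors linearly independent. Any small change of the products between left and right vectors, with all other products fixed, can be achieved by moving only the right vectors. By Witt's theorem, this move is induced by an orthogonal map fixing the momenta. Hence $p$ does not depend on the products between left and right vectors.

Every remaining product is a product in $L$ or in $R$, if we regard a momentum as $k_j$ or $\bar k_j$ as needed. So the component of $T_m$ in $L^{\otimes r}\otimes R^{\otimes\bar r}$ is a combination of contractions of $\partial^jh$ and $\partial^j\chi$ with the pairing and $\G_0$.

Consider a point $x$ where $\G(x)=\G_0$, that is, $h(x)=0$. There $T$ lies in $L^{\otimes r}\otimes R^{\otimes\bar r}$. Only the terms with $m\leq N$ contribute, as each field must carry a derivative. Moreover, for $\Pi\coloneqq\frac12(1+\G)$ we have
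\begin{equation*}
h=\mathrm{pr}_R\circ\Pi\circ(\mathrm{pr}_L\circ\Pi|_L)^{-1}.
\end{equation*}
Expanding the inverse expresses the derivatives of $h$ at $x$ as doubled formulas in $\G$. Thus $T$ agrees with one fixed doubled formula at all points where $\G=\G_0$. Both commute with linear changes of coordinates and constant $B$-transforms, so they agree on all Riemannian backgrounds. By \ref{n2}, they agree in every signature.
\end{proof}

\section{Superpositions of plane waves}\label{sec: waves}
In this section and the next, $T$ is a T-covariant tensor of type $(r,\bar r)$ and order $N\geq1$, and
\begin{equation}\label{eq: dimension}
n\geq3N+r+\bar r+2 .
\end{equation}
We fix a doubled formula for $T$, and we use the doubled formulas of \cite{HHZ} for $\Ric$ and $S$.

\subsection{Complex backgrounds}
By \ref{n1}, each of these three tensors satisfies
\begin{equation}\label{eq: covariance}
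T(\G+t\Lie_\xi\G,\ \chi+t\Lie_\xi\chi)=T(\G,\chi)+t\,\Lie_\xi T(\G,\chi)\qquad\text{if }t^2=0 .
\end{equation}
For $\xi=\zeta\e^\kappa$ with $\zeta\in W$, the action on a section $a$ and on $\chi$ is
\begin{equation}\label{eq: dorfman}
\begin{aligned}
\Lie_\xi a&=\e^\kappa\big(\la\zeta,\partial\ra a+\la\zeta,a\ra\kappa-\la\kappa,a\ra\zeta\big),\\
\Lie_\xi\chi&=\e^\kappa\big(\la\zeta,\partial\ra\chi-\tfrac12\la\kappa,\zeta\ra\big).
\end{aligned}
\end{equation}

From now on, $W$ is complexified. The orthogonal involutions of $W$ with two eigenspaces of dimension $n$ form a smooth irreducible variety of dimension $n^2$, as $\mathrm{SO}(W)$ acts transitively on them. The jets of maps into this variety also form a smooth irreducible variety. The jets of Riemannian generalized metrics are a non-empty open subset of its real points, so they are Zariski dense.

Equation \eqref{eq: covariance}, the contracted Bianchi identity and the condition $\Ric\in V_+\otimes V_-$ are polynomial identities in the jets of $\G$, $\chi$ and $\xi$. Consequently, they hold for \textit{all} such involutions, even if $V_\pm$ meets $\ker\rho$, and with coefficients in any commutative $\C$-algebra.

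Finally, doubled formulas commute with $\mathrm{O}(W)$, and every isotropic subspace of $W$ can be moved into $\C^{n*}$. We may thus fix $W=L\oplus R$ and use as momenta any vectors $\kappa_j=k_j+\bar k_j$ that span an isotropic subspace, that is, with $k_i\cdot k_j=\bar k_i\cdot\bar k_j$ for all $i,j$.

\subsection{The linearized equations}
Let $\kappa=k+\bar k$ and $s\coloneqq k\cdot k=\bar k\cdot\bar k$. By \eqref{eq: dorfman}, the section $(\lambda+\bar\lambda)\e^\kappa$ changes the flat background $\Phi=0$ by $\e^\kappa$ times
\begin{equation}\label{eq: gauge}
\big(\lambda\otimes\bar k-k\otimes\bar\lambda,\ -\tfrac12(k\cdot\lambda-\bar k\cdot\bar\lambda)\big).
\end{equation}
We rescale $\Ric$ and $S$ by non-zero constants so that their linearizations on $(h,\chi)\e^\kappa$ are $\e^\kappa$ times
\begin{equation}\label{eq: linear}
\begin{aligned}
\mathsf R&=sh-k\otimes(k\cdot h)-(h\cdot\bar k)\otimes\bar k-2\chi\,k\otimes\bar k,\\
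\mathsf S&=2s\chi+k\cdot h\cdot\bar k .
\end{aligned}
\end{equation}
Indeed, the displayed terms are the only contractions with two derivatives, and invariance under \eqref{eq: gauge} fixes their relative coefficients. At $\Phi=0$, the operator in the Bianchi identity is the adjoint of \eqref{eq: gauge}, up to these constants. Since it annihilates \eqref{eq: linear}, the identity reads
\begin{align}\label{eq: bianchi}
k\cdot\mathsf R+\mathsf S\,\bar k&=0, & \mathsf R\cdot\bar k+\mathsf S\,k&=0 .
\end{align}

We call $h$ \textbf{transverse} if $k\cdot h=0$ and $h\cdot\bar k=0$.

\begin{lemma}\label{lem: linear}
Let $s\neq0$. Every $h$ can be made transverse by \eqref{eq: gauge}. For every pair $(\mathsf R,\mathsf S)$ satisfying \eqref{eq: bianchi}, the equations \eqref{eq: linear} have a unique solution with $h$ transverse, namely
\begin{align}\label{eq: green}
h&=s^{-1}\mathsf R+s^{-2}\mathsf S\,k\otimes\bar k, & \chi&=(2s)^{-1}\mathsf S .
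\end{align}
\end{lemma}

\begin{proof}
The first claim follows from $L=\C k\oplus k^\perp$ and $R=\C\bar k\oplus\bar k^\perp$. For transverse $h$, the equations become $\mathsf R=sh-2\chi\,k\otimes\bar k$ and $\mathsf S=2s\chi$, which force \eqref{eq: green}. This $h$ is transverse by \eqref{eq: bianchi}.
\end{proof}

\subsection{Nonlinear superposition}
A \textbf{plane wave} is a field $(\eps\otimes\bar\eps,0)\e^\kappa$ with
\begin{equation*}
k\cdot k=\bar k\cdot\bar k=k\cdot\eps=\bar k\cdot\bar\eps=0 .
\end{equation*}
It solves the linearized vacuum equations. Given plane waves $\Phi_1,\dots,\Phi_m$ and $I\subseteq\{1,\dots,m\}$, put $\kappa_I\coloneqq\sum_{j\in I}\kappa_j$ and $s_I\coloneqq k_I\cdot k_I$. We call the waves \textbf{admissible} if their momenta span an isotropic subspace and $s_I\neq0$ whenever $|I|\geq2$. We take coefficients in $\C[t_1,\dots,t_m]/(t_1^2,\dots,t_m^2)$ and write $t^I\coloneqq\prod_{j\in I}t_j$.

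\begin{lemma}\label{lem: superposition}
For admissible waves, there is a unique vacuum $\Phi=\sum_{I\neq\emptyset}t^I\Phi_I$ such that $\Phi_{\{j\}}=\Phi_j$ and $\Phi_I=(h_I,\chi_I)\e^{\kappa_I}$ with $h_I$ transverse.
\end{lemma}

\begin{proof}
Let $|I|\geq2$, and suppose that the coefficients of $t^J$ in $(\Ric,S)$ vanish for all $J\subsetneq I$. The coefficient of $t^I$ is the linearization \eqref{eq: linear} applied to $\Phi_I$, plus a term $(\mathsf R_I,\mathsf S_I)\e^{\kappa_I}$ determined by the $\Phi_J$ with $J\subsetneq I$. Since the lower coefficients vanish, $\mathsf R_I$ lies in $L\otimes R$, and the coefficient of $t^I$ in the Bianchi identity says that $(\mathsf R_I,\mathsf S_I)$ satisfies \eqref{eq: bianchi}. Lemma \ref{lem: linear} gives a unique $\Phi_I$ that cancels this term.
\end{proof}

We call $\Phi$ the \textbf{superposition} of the waves. We define $F_m(\Phi_1,\dots,\Phi_m)$ to be the coefficient of $t_1\cdots t_m$ in $T(\Phi)$. As $T(0)=0$, the tensor $T(\Phi)$ is the sum over $I\neq\emptyset$ of $t^I$ times $F_{|I|}$ of the waves in $I$.

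By the recursion and \eqref{eq: green}, $F_m$ is the exponential of the total momentum times a combination of contractions taken separately in $L$ and in $R$, divided by a product of the $s_I$. It is linear in each $\eps_j$ and in each $\bar\eps_j$.

\begin{lemma}\label{lem: gauge}
If $F_1,\dots,F_{m-1}$ vanish identically, then $F_m$ vanishes whenever $\eps_j=k_j$ for some $j$.
\end{lemma}

\begin{proof}
Start with the superposition of the other $m-1$ waves, on which $T$ vanishes. By \eqref{eq: covariance}, a transformation $\Phi\mapsto\Phi+t^I\Lie_\xi\Phi$ with $I\neq\emptyset$ preserves the vanishing of $\Ric$, $S$ and $T$. Apply it first with $I=\{j\}$ and $\xi=-\bar\eps_j\e^{\kappa_j}$. By \eqref{eq: gauge}, this creates the wave $(k_j\otimes\bar\eps_j,0)\e^{\kappa_j}$. Then apply it for the sets $I$ with $|I|\geq2$, in order of increasing size, choosing $\xi\in W\e^{\kappa_I}$ so as to make $h_I$ transverse. By uniqueness, we arrive at the superposition of all $m$ waves.
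\end{proof}

The next identity is the reason for leaving the class of genuine backgrounds. It uses a momentum that lies in $L$, which is impossible when $L\cap\ker\rho=0$.

\begin{lemma}\label{lem: symmetry}
Let $\Phi_1,\dots,\Phi_m$ be admissible. Let $q,v\in L$ satisfy $q\cdot q=q\cdot v=0$ and $q\cdot k_j=0$ for all $j$, and put $\xi\coloneqq v\,\e^q$. Then
\begin{equation}\label{eq: ward}
\sum_{j=1}^mF_m(\Phi_1,\dots,\Phi_j',\dots,\Phi_m)=\Lie_\xi F_m(\Phi_1,\dots,\Phi_m),
\end{equation}
where $\Phi_j'\coloneqq(\eps_j'\otimes\bar\eps_j,0)\e^{\kappa_j+q}$ and
\begin{equation}\label{eq: prime}
\eps_j'\coloneqq(v\cdot k_j)\eps_j+(v\cdot\eps_j)q-(q\cdot\eps_j)v .
\end{equation}
\end{lemma}

\begin{proof}
The vectors $q,\kappa_1,\dots,\kappa_m$ span an isotropic subspace. By \eqref{eq: dorfman}, the algebraic part of $\Lie_\xi$ preserves $L$ and vanishes on $R$, and the inhomogeneous term of $\Lie_\xi\chi$ is zero. Hence $\Lie_\xi$ fixes the flat background and acts linearly on $\Phi$. On a term $\eps\otimes\bar\eps\,\e^{\kappa_I}$, it adds $q$ to the momentum and changes $\eps$ as in \eqref{eq: prime}, with $k_I$ in place of $k_j$. In particular, $\Lie_\xi\Phi_j=\Phi_j'$. We have
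\begin{align*}
(k_I+q)\cdot(k_I+q)&=s_I, & (k_I+q)\cdot\eps'&=(v\cdot k_I)(k_I\cdot\eps),
\end{align*}
and $\bar k_I$ is unchanged. So $\Lie_\xi$ preserves admissibility and transversality.

Let $\Phi$ be the superposition and let $t^2=0$. By \eqref{eq: covariance}, $\Phi+t\Lie_\xi\Phi$ is a vacuum. All its terms are transverse, and its coefficient of $t_j$ is $\Phi_j+t\Phi_j'$. By the uniqueness in Lemma \ref{lem: linear}, it is obtained from these coefficients by the multilinear recursion of Lemma \ref{lem: superposition}. Taking the coefficient of $t\,t_1\cdots t_m$ in \eqref{eq: covariance} gives \eqref{eq: ward}.
\end{proof}

\section{Vanishing on superpositions}\label{sec: graphs}

\subsection{A lemma on graphs}
Fix $m\geq1$ and $r\geq0$. We call $1,\dots,m$ the \textbf{wave vertices} and $m+1,\dots,m+r$ the \textbf{index vertices}. A \textbf{diagram} is a graph on these vertices with arrows $i\to j$ and unoriented edges $i\edge j$, where $i\neq j$, such that:
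\begin{itemize}
\item every vertex is the tail of exactly one arrow or an end of exactly one edge, but not both;
\item the head of every arrow is a wave vertex.
\end{itemize}
A function $c$ on diagrams is extended by zero to graphs violating the second condition. In the relations below, the vertices $i,j,l$ are distinct, and the graphs agree outside the displayed part.

\begin{lemma}\label{lem: graphs}
A complex-valued function $c$ on diagrams vanishes if it satisfies:
\begin{enumerate}[\upshape(G1),leftmargin=2cm]
\item $c(i\to j,\ j\to i)=0$;\label{g1}
\item $c(i\to l,\ j\to l)=c(i\to j,\ j\to l)+c(j\to i,\ i\to l)$;\label{g2}
\item $c(i\to l,\ j\edge l)+c(j\to l,\ i\edge l)=c(i\to j,\ j\edge l)+c(j\to i,\ i\edge l)$;\label{g3}
\item $c=0$ if some wave vertex is an end of an edge and receives no arrow.\label{g4}
\end{enumerate}
\end{lemma}

\begin{proof}
First, $c$ vanishes on diagrams with an oriented cycle. For a cycle of length two, this is \ref{g1}. If a longer cycle contains $i\to j\to l$, then \ref{g2} expresses the value through two diagrams in which the cycle skips $j$, and we conclude by induction.

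In a diagram without oriented cycles, every component consists of two trees, oriented towards their roots, and an edge joining the roots. If a vertex receives two arrows, \ref{g2} expresses the value through diagrams of the same kind in which the sum of the distances to the roots is larger. This process terminates. We may therefore assume that every vertex receives at most one arrow. Every component is then a path, made of one edge and of arrows pointing towards it. Index vertices can only be ends of the path.

Choose a path containing a wave vertex. If it contains $i\to l\edge j$, then $l$ is a wave vertex. It receives no arrow in the two graphs on the right-hand side of \ref{g3}, so \ref{g4} gives
\begin{equation*}
c(i\to l\edge j)=-c(i\edge l\leftarrow j).
\end{equation*}
Thus we can slide the edge along the path, changing only the sign of $c$. If an end of the path is a wave vertex, we slide the edge to that end and apply \ref{g4}.

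Otherwise, both ends are index vertices $a,b$, and we may assume that the path is
\begin{equation*}
b\to l_p\to\dots\to l_1\edge a,\qquad p\geq1 .
\end{equation*}
Since no arrow ends at $b$, relation \ref{g2} gives $c(b\to j,\ j\to l)=c(b\to l,\ j\to l)$. So we can move the head of the arrow leaving $b$, step by step, to $l_1$. Finally, take $(i,j,l)=(b,l_1,a)$ in \ref{g3}. Three of the four terms have an arrow ending at an index vertex, and what remains is $c(b\to l_1,\ l_1\edge a)=0$.
\end{proof}

\subsection{From symmetries to graphs}

\begin{proposition}\label{prop: vanishing}
The tensor $T$ vanishes on every superposition of at most $N$ admissible plane waves.
\end{proposition}

\begin{proof}
Suppose not, and let $m\leq N$ be minimal with $F_m\neq0$. As the lower coefficients of $T$ vanish, $F_m$ takes values in $L^{\otimes r}\otimes R^{\otimes\bar r}$. Remove the exponential, and pair $F_m$ with $r$ vectors $\eps_{m+1},\dots,\eps_{m+r}\in L$ and with $\bar r$ vectors of $R$. The result is a function of the products
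\begin{align*}
s_{jl}&\coloneqq k_j\cdot k_l=\bar k_j\cdot\bar k_l, & x_{ij}&\coloneqq\eps_i\cdot k_j, & y_{ij}&\coloneqq\eps_i\cdot\eps_j,
\end{align*}
with distinct subscripts, and of the analogous products $\bar x,\bar y$ in $R$. After multiplying by a product of the $s_I$, it is a non-zero polynomial. Let $P(s,x,y)\neq0$ be the coefficient of some monomial in $\bar x,\bar y$. By linearity in each $\eps_i$, the monomials in $x,y$ that occur in $P$ correspond to diagrams, with $x_{ij}$ an arrow $i\to j$ and $y_{ij}$ an edge $i\edge j$.

Put $X_{ij}\coloneqq\partial/\partial x_{ij}$ and $Y_{ij}=Y_{ji}\coloneqq\partial/\partial y_{ij}$. We set $X_{ii}=Y_{ii}=0$, and $X_{ij}=0$ if $j$ is an index vertex. For $q,v$ as in Lemma \ref{lem: symmetry}, put
\begin{align*}
u_i&\coloneqq q\cdot\eps_i, & \alpha_j&\coloneqq v\cdot k_j, & \beta_i&\coloneqq v\cdot\eps_i .
\end{align*}
Every complex symmetric matrix of size at most $n$ is a Gram matrix in $L$, and likewise in $R$. By \eqref{eq: dimension}, the variables $s,x,y,\bar x,\bar y,u,\alpha,\beta$ can therefore be prescribed independently. Lemmas \ref{lem: gauge} and \ref{lem: symmetry} do not alter $s,\bar x,\bar y$, so they give polynomial identities for $P$. The first one is, for each wave vertex $j$,
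\begin{equation}\label{eq: gauge-P}
\sum_{l\neq j}s_{jl}X_{jl}P+\sum_{l\neq j}x_{lj}Y_{jl}P=0 .
\end{equation}

In \eqref{eq: ward}, replacing $k_j$ by $k_j+q$ adds $u_i$ to $x_{ij}$ for all $i\neq j$. Using \eqref{eq: prime} and linearity in $\eps_j$, the left-hand side becomes
\begin{equation}\label{eq: lhs}
\sum_{j=1}^m\exp\Big(\sum_iu_iX_{ij}\Big)\Big(\alpha_j-u_j\sum_l\alpha_lX_{jl}+\sum_l(\beta_ju_l-u_j\beta_l)Y_{jl}\Big)P .
\end{equation}
By \eqref{eq: dorfman}, the right-hand side has degree at most one in $q$, hence in $u$. So the part of \eqref{eq: lhs} that is quadratic in $u$ vanishes. For distinct $i,j,l$, the coefficients of $\alpha_iu_iu_j$, $\alpha_lu_iu_j$ and $\beta_lu_iu_j$ give
\begin{equation}\label{eq: quadratic}
\begin{aligned}
X_{ij}X_{ji}P&=0,\\
(X_{il}X_{jl}-X_{ij}X_{jl}-X_{ji}X_{il})P&=0,\\
(X_{il}Y_{jl}+X_{jl}Y_{il}-X_{ij}Y_{jl}-X_{ji}Y_{il})P&=0 .
\end{aligned}
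\end{equation}
When $i$, respectively $l$, is an index vertex, the first, respectively second, equation holds trivially.

Let $P_0(x,y)\neq0$ be the coefficient in $P$ of a monomial in $s$ of the lowest degree that occurs. It satisfies \eqref{eq: quadratic}. The first sum in \eqref{eq: gauge-P} raises the degree in $s$, so also
\begin{equation}\label{eq: gauge-P0}
\sum_{l\neq j}x_{lj}Y_{jl}P_0=0 .
\end{equation}
Let $c$ assign to each diagram the corresponding coefficient of $P_0$. The equations \eqref{eq: quadratic} are \ref{g1}, \ref{g2} and \ref{g3}. Consider now a diagram with an edge $j\edge l$, where $j$ is a wave vertex receiving no arrow. Replace $y_{jl}$ by $x_{lj}$ in its monomial. The new monomial contains just one variable of the form $x_{ij}$ with this $j$, so its coefficient in \eqref{eq: gauge-P0} is the value of $c$ on the diagram. This is \ref{g4}. By Lemma \ref{lem: graphs}, $P_0=0$, a contradiction.
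\end{proof}

\section{The structure of T-covariant tensors}\label{sec: main}

\subsection{From plane waves to all vacua}

\begin{theorem}\label{thm: main}
Every T-covariant tensor of order $N\geq1$ has the form
\begin{equation}\label{eq: main}
T=\sum_{j=0}^{N-2}\big(A_j\cdot\nabla^j\Ric+B_j\cdot\nabla^jS\big),
\end{equation}
where the coefficients are polynomial in $\Rm$, $H$, $\dif\varphi$ and their covariant derivatives. In particular, $T$ vanishes whenever $\Ric=0$ and $S=0$.
\end{theorem}

Here $V_\pm$ are identified with $TM$, and $A_j$, $B_j$ are bundle maps built from the listed tensors and $g$.

\begin{proof}
By \ref{n3}, we may multiply by a Euclidean space and assume \eqref{eq: dimension}.

Let $\J$ be the complex vector space of triples $(\gamma,B,\varphi)$ of polynomial maps on $\C^n$, of degree at most $N$ and vanishing at the origin, where $\gamma$ is a symmetric matrix, $B$ is a skew matrix, $\varphi$ is a scalar, and
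\begin{equation}\label{eq: normal}
\gamma_{ij}x^j=0,\qquad B_{ij}x^j=0 .
\end{equation}
We grade $\J$ by the degree in $x$, which we call the weight. A background and a point determine an element of $\J$, with $g=\delta+\gamma$: take normal coordinates, put $B$ in the radial gauge and subtract a constant from $\varphi$. In indefinite signature, we also make a complex linear change of coordinates.

By \ref{n2}, the components of $T$ at the origin are polynomials on $\J$, homogeneous of weight $N$. The components of $\nabla^j\Ric$ and $\nabla^jS$ at the origin, for $j\leq N-2$, are homogeneous of weight $j+2$. Let $\mathcal I\subseteq\C[\J]$ be the ideal they generate, and let $\J_0\subseteq\J$ be the common kernel of their linear parts. Thus $\J_0$ consists of the solutions in $\J$ of the linearized vacuum equations. Choose a projection $\pi\colon\J\to\J_0$ that preserves the weight.

A linear function of weight $w$ vanishing on $\J_0$ is the linear part of a combination of generators of weight $w$. Modulo $\mathcal I$, it is therefore a polynomial in coordinates of lower weight. By induction on the weight, $\C[\J]=\mathcal I+\pi^*\C[\J_0]$. Hence each component of $T$ is congruent modulo $\mathcal I$ to $Q\circ\pi$, for some polynomial $Q$ on $\J_0$ of weight $N$. We claim that $Q=0$. If not, let $m$ be the lowest ordinary degree of a monomial of $Q$, so that $1\leq m\leq N$, and let $Q_m$ be the symmetric $m$-linear form given by this part of $Q$.

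Take the Euclidean reference metric, so that $k=\bar k$, and $m$ admissible waves whose momenta are complex covectors. Their superposition is a vacuum $(g,B,\varphi)$ with nilpotent coefficients. By Proposition \ref{prop: vanishing}, $T$ vanishes on it. Any jet of $(\gamma,B)$ can be made to vanish at the origin and satisfy \eqref{eq: normal} by a linearized automorphism with polynomial generator $\xi$. Applying $\Phi\mapsto\Phi+t^I\Lie_\xi\Phi$ for sets $I$ of increasing size, we bring the $N$-jet of the superposition to the form
\begin{equation*}
z=t_1z_1+\dots+t_mz_m+\sum_{|I|\geq2}t^Iz_I,\qquad z_j\in\J_0,\quad z_I\in\J .
\end{equation*}
Here $z_j$ is the normal form of the $j$-th wave. By \eqref{eq: covariance}, both $T$ and the elements of $\mathcal I$ vanish at $z$. Therefore
\begin{equation*}
0=Q(\pi z)=m!\,Q_m(z_1,\dots,z_m)\,t_1\cdots t_m .
\end{equation*}
The plane waves with $k\neq0$ are parametrized by an irreducible variety of triples $(k,\eps,\bar\eps)$, and admissibility is a non-empty Zariski open condition on $m$ of them. So $Q_m$ vanishes on the normal forms of any $m$ such waves. These span $\J_0$ by Lemma \ref{lem: span}, whence $Q_m=0$. This proves the claim.

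Thus the components of $T$ lie in $\mathcal I$. Averaging over $\mathrm{O}(n)$, we obtain \eqref{eq: main} at the origin with equivariant polynomial coefficients on $\J$. The Taylor coefficients of $(\gamma,B,\varphi)$ in the gauge \eqref{eq: normal} are polynomial in $\Rm$, $H$, $\dif\varphi$ and their covariant derivatives, and the result follows.
\end{proof}

\begin{remark}
Axiom \ref{n3} was used only to increase the dimension. The theorem therefore holds for a tensor defined in a single dimension satisfying \eqref{eq: dimension}. Without a condition relating $n$ and $N$, axiom \ref{n4} can hold for a trivial reason. For instance, if $f_1,\dots,f_n$ are natural scalars, $\det g(\dif f_i,\dif f_j)$ vanishes on every $n$-dimensional background independent of $x^n$.
\end{remark}

\begin{corollary}\label{cor: ricci-flat}
Let $T$ be T-covariant of order $N$. On backgrounds with $\Ric=0$, we have $T=0$ if $N$ is odd, and $T=S^{N/2}A$ if $N$ is even, where $A$ is a fixed T-covariant tensor of order zero.
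\end{corollary}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Multiply an arbitrary background by the Euclidean line with linear dilaton $at$, where $a\in\R$. The component of $T$ along the first factor is a polynomial $\sum_ja^jT^{(j)}$. Each coefficient $T^{(j)}$ inherits \ref{n1}--\ref{n4} and has order $N-j$. We have $T^{(0)}=T$ by \ref{n3}, and the reflection $t\mapsto-t$ shows that $T^{(j)}=0$ for odd $j$.

If the first factor has $\Ric=0$, so does the product, and its scalar curvature is the locally constant function $S-4a^2$. By \eqref{eq: main}, the polynomial $\sum_ja^jT^{(j)}$ is then divisible by $S-4a^2$. Hence $T=-\sum_{j\geq1}(S/4)^jT^{(2j)}$, and the inductive hypothesis applies.
\end{proof}

\subsection{The Riemann tensor of a Courant algebroid connection}
A Courant algebroid connection $D$ on a background is \textbf{Levi-Civita} if it is torsion-free, preserves $\G$, and has the divergence determined by $\mu$. Such connections exist, and one of them is given by a formula linear in $\nabla$, $H$ and $\dif\varphi$ \cite{JLP,CSW,GF}. Each has a Riemann tensor $R_D\in\Gamma(\E^{\otimes4})$, defined in terms of $D$, the bracket and the pairing \cite{HZ,JV}.

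By a \textit{contraction} we mean a tensor product of factors $D^jR_D$, possibly with $\G$ applied to some indices, in which some indices are contracted by the pairing. Its order is the sum of the numbers $j+2$.

\begin{corollary}\label{cor: riemann}
Consider a contraction of positive order of the Riemann tensor of a Levi-Civita Courant algebroid connection and its covariant derivatives, or a linear combination of such contractions. If it is independent of the connection in all dimensions, it vanishes whenever $\Ric=0$ and $S=0$.
\end{corollary}

\begin{proof}
Evaluate the expression on the explicit connection. It is then natural under isomorphisms and polynomial in the sense of \ref{n2}. On a product with the Euclidean line we may use a product connection, which gives \ref{n3}. On a background independent of $x^n$, the explicit connection is independent of $x^n$. The map $\tau$ takes it to a Levi-Civita connection of the T-dual and intertwines the tensors $D^jR_D$, which gives \ref{n4}. All these identities respect the type and the number of derivatives, so Theorem \ref{thm: main} applies to each homogeneous component.
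\end{proof}

The same conclusion holds on exact Courant algebroids for the tensors of positive order in Example \ref{ex: actions}. In particular, let a dimension-independent polynomial in $\Rm$ and its covariant derivatives, of positive order, be non-zero on some Ricci-flat metric. Then no terms involving $H$, $\dif\varphi$ or $\Ric_g$ can be added to make it T-covariant. For $|\Rm|^2$, this is the obstruction of \cite{HZ}.

\subsection{Effective actions}
A Lagrangian need not be T-covariant for its integral to be invariant, since it may change by a divergence. Let $\Lambda$ be a natural scalar. We say that its integral is \textbf{invariant under T-duality} if, for all $n$, the number $\int\Lambda\mu$ is the same for every Riemannian background on $\TT(\R^n/\mathbb Z^n)$ independent of $x^n$ and for its T-dual.

\begin{corollary}\label{cor: action}
If the integral of a natural scalar of positive order is invariant under T-duality, then every solution of $\Ric=0$, $S=0$ satisfies its Euler-Lagrange equations.
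\end{corollary}

\begin{proof}
The Euler-Lagrange expressions of $\int\Lambda\mu$ with respect to $\G$ and $\mu$ are a section of $V_+\otimes V_-$ and a function. They satisfy \ref{n1} and \ref{n2}, with the same order as $\Lambda$.

On a background over the torus that is independent of $x^n$, they are independent of $x^n$. They are therefore determined by the derivative of $\int\Lambda\mu$ along variations independent of $x^n$. The map $\tau$ identifies such variations with those of the T-dual and preserves $\mu$, which gives \ref{n4} on the torus. In the same way, varying only the first factor of a product with a flat circle gives \ref{n3}. Every finite jet of a Riemannian background, invariant or not, occurs on a torus with the same invariance, and by \ref{n2} the identity \ref{n3} extends to all signatures. So both expressions are T-covariant tensors, and Theorem \ref{thm: main} applies.
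\end{proof}

The corollary applies, in particular, to every action of double field theory that is given by a dimension-independent doubled formula and is invariant, up to a divergence, under the undeformed Courant algebroid automorphisms. At each order in derivatives, the Euler-Lagrange expressions of such an action vanish on all vacua.

\appendix

\section{Jets of plane waves}\label{app: span}
We prove the fact about the linearized equations used in Theorem \ref{thm: main}. Note that \eqref{eq: dimension} gives $n\geq5$.

\begin{lemma}\label{lem: span}
For $n\geq5$, the normal forms of the plane waves with $k=\bar k\neq0$ span $\J_0$.
\end{lemma}

\begin{proof}
The span is $\mathrm{O}(n,\C)$-invariant. It is graded, because $k$ can be rescaled. So we may fix a weight $p$ with $1\leq p\leq N$. The linearized vacuum equations are equivalent to
\begin{align*}
\Ric^{\mathrm{lin}}(\gamma)+2\nabla^2\varphi&=0, & \dif^*\dif B&=0, & \Delta\varphi&=0 .
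\end{align*}
The conditions \eqref{eq: normal} say that $\gamma$ has Young symmetry $(p,2)$, so it vanishes if $p=1$, and that $B$ has Young symmetry $(p,1,1)$. These modules are identified with the derivatives of order $p-2$ of the linearized curvature and of order $p-1$ of $\dif B$. If $\varphi=0$, the equations and the Bianchi identities say that these derivatives are trace-free.

Hence the part of $\J_0$ of weight $p$ has at most three composition factors: the harmonic polynomials $\varphi$ of degree $p$, and the trace-free tensors of symmetries $(p,2)$ and $(p,1,1)$. Each is irreducible under $\mathrm{O}(n,\C)$ \cite{Wey}. It suffices to show that the span meets the last two non-trivially and projects non-trivially to the first.

To first order, $\gamma$ and $B$ are non-zero multiples of the symmetric and skew parts of $h$, and $\chi=0$ gives $\varphi=\frac14\tr\gamma$. Fix a null vector $k\neq0$, and take $\eps,\bar\eps\in k^\perp$ null, with $\eps\cdot\bar\eps=1$. For $h=\eps\otimes\eps$, we have $\varphi=0$, $B=0$, and the curvature is a non-zero multiple of $(k\wedge\eps)^{\otimes2}\e^\kappa$. For $h=\eps\otimes\bar\eps-\bar\eps\otimes\eps$, we have $\varphi=0$, $\gamma=0$, and $\dif B$ is a non-zero multiple of $k\wedge\eps\wedge\bar\eps\,\e^\kappa$. For $h=\eps\otimes\bar\eps$, the function $\varphi$ is a non-zero multiple of $\e^\kappa$. The linearized curvature, $\dif B$ and $\dif\varphi$ are unchanged on passing to the normal form, and $\e^\kappa$ has non-zero terms in every degree. The result follows.
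\end{proof}

\begin{thebibliography}{BMN23}

\bibitem[BMN23]{BMN} W.~H. Baron, D.~Marqu\'es and C.~A. N\'u\~nez. $\beta$ symmetry of supergravity. \textit{Phys. Rev. Lett.}, 130:061601, 2023.

\bibitem[BOP21]{BOP} C.~D.~A. Blair, G.~Oling and J.-H. Park. Non-Riemannian isometries from double field theory. \textit{JHEP}, 04:072, 2021.

\bibitem[Bus87]{Bus} T.~H. Buscher. A symmetry of the string background field equations. \textit{Phys. Lett. B}, 194:59--62, 1987.

\bibitem[CG10]{CG} G.~R. Cavalcanti and M.~Gualtieri. Generalized complex geometry and T-duality. In \textit{A celebration of the mathematical legacy of Raoul Bott}, pages 341--365. Amer. Math. Soc., 2010.

\bibitem[CKL22]{CKL} K.~Cho, K.~Kim and K.~Lee. The off-shell recursion for gravity and the classical double copy for currents. \textit{JHEP}, 01:186, 2022.

\bibitem[CSW11]{CSW} A.~Coimbra, C.~Strickland-Constable and D.~Waldram. Supergravity as generalised geometry I: type II theories. \textit{JHEP}, 11:091, 2011.

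\bibitem[GF19]{GF} M.~Garcia-Fernandez. Ricci flow, Killing spinors, and T-duality in generalized geometry. \textit{Adv. Math.}, 350:1059--1108, 2019.

\bibitem[HHZ10]{HHZ} O.~Hohm, C.~Hull and B.~Zwiebach. Generalized metric formulation of double field theory. \textit{JHEP}, 08:008, 2010.

\bibitem[HKW25]{HKW} S.~W. Hsia, A.~R. Kamal and L.~Wulff. No manifest T duality at order $\alpha'^3$. \textit{Phys. Rev. D}, 111, 2025.

\bibitem[HW21]{HW} S.~Hronek and L.~Wulff. $O(D,D)$ and the string $\alpha'$ expansion: an obstruction. \textit{JHEP}, 04:013, 2021.

\bibitem[HZ12]{HZ} O.~Hohm and B.~Zwiebach. On the Riemann tensor in double field theory. \textit{JHEP}, 05:126, 2012.

\bibitem[JLP11]{JLP} I.~Jeon, K.~Lee and J.-H. Park. Stringy differential geometry, beyond Riemann. \textit{Phys. Rev. D}, 84:044022, 2011.

\bibitem[JV17]{JV} B.~Jur\v{c}o and J.~Vysok\'y. Courant algebroid connections and string effective actions. In \textit{Noncommutative Geometry and Physics 4}. World Scientific, 2017.

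\bibitem[KM97]{KM} N.~Kaloper and K.~A. Meissner. Duality beyond the first loop. \textit{Phys. Rev. D}, 56:7940--7953, 1997.

\bibitem[LBM09]{LM} D.~Li-Bland and E.~Meinrenken. Courant algebroids and Poisson geometry. \textit{Int. Math. Res. Not.}, 2009(11):2106--2145, 2009.

\bibitem[Mar09]{Mar} M.~Markl. Natural differential operators and graph complexes. \textit{Differential Geom. Appl.}, 27:257--278, 2009.

\bibitem[MN15]{MN} D.~Marqu\'es and C.~A. N\'u\~nez. T-duality and $\alpha'$-corrections. \textit{JHEP}, 10:084, 2015.

\bibitem[MP17]{MP} K.~Morand and J.-H. Park. Classification of non-Riemannian doubled-yet-gauged spacetime. \textit{Eur. Phys. J. C}, 77:685, 2017.

\bibitem[MR25]{MR} F.~Mou\v{c}ka and R.~Rubio. Courant algebroid lifts and curved Courant algebroids. arXiv preprint, November 2025.

\bibitem[RS97]{RS} A.~A. Rosly and K.~G. Selivanov. On amplitudes in self-dual sector of Yang-Mills theory. \textit{Phys. Lett. B}, 399:135--140, 1997.

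\bibitem[Sen91]{Sen} A.~Sen. $O(d)\otimes O(d)$ symmetry of the space of cosmological solutions in string theory, scale factor duality and two-dimensional black holes. \textit{Phys. Lett. B}, 271:295--300, 1991.

\bibitem[Sie93]{Sie} W.~Siegel. Superspace duality in low-energy superstrings. \textit{Phys. Rev. D}, 48:2826--2837, 1993.

\bibitem[\v{S}V20]{SV} P.~\v{S}evera and F.~Valach. Courant algebroids, Poisson-Lie T-duality, and type II supergravities. \textit{Comm. Math. Phys.}, 375:307--344, 2020.

\bibitem[Wey39]{Wey} H.~Weyl. \textit{The classical groups. Their invariants and representations}. Princeton University Press, 1939.

\end{thebibliography}

\end{document}
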